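\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\title{On the equation $a^x+b^y=c^z$ with prime bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The prime case of a conjecture of Scott and Styer says that, for distinct
primes $a$, $b$, $c$, the equation $a^x+b^y=c^z$ has at most one solution in
positive integers, apart from six known triples. We prove this for all but
finitely many triples of primes, with an effectively computable bound for the
exceptions. We also show that any further exception would be a counterexample
to Beal's conjecture.
\end{abstract}

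\maketitle

\section{The problem}\label{s1}

Fix pairwise coprime integers $a$, $b$, $c>1$ and consider the equation
\begin{equation}\label{eq1}
a^x+b^y=c^z
\end{equation}
in positive integers $x$, $y$, $z$. The number of its solutions is finite by a
theorem of Mahler~\cite{ma}, and Gel'fond~\cite{ge} showed that they can be
bounded effectively in terms of $a$, $b$, $c$. The conjectures of
Je\'smanowicz, Terai and Le predict uniqueness under various side conditions.
Cipu and Mignotte~\cite{cm} proved uniqueness, with finitely many possible
exceptions, when $a^2+b^2=c^r$ with $r>1$ odd, $a\equiv2\pmod4$ and
$b\equiv3\pmod4$. The strongest prediction is due to Scott and
Styer~\cite{ss16}: if the bases are not perfect powers, then~(\ref{eq1}) has
at most one solution, outside one infinite family and a short list of triples.

The study of~(\ref{eq1}) with prime bases goes back to Nagell~\cite{na}. In
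this case the prediction takes the following form (see~\cite{ls,lss}).

\begin{conj}\label{conj}
Let $a$, $b$, $c$ be distinct primes with $a<b$. Then~\emph{(\ref{eq1})} has
at most one solution, unless $(a,b,c)$ is one of
\begin{equation}\label{six}
(2,3,5),\ (2,3,11),\ (2,5,3),\ (2,7,3),\ (3,5,2),\ (3,13,2).
\end{equation}
\end{conj}

The closest earlier results are these:
\begin{enumerate}
\item[$(\alpha)$] (Scott--Styer~\cite{ss16}, Miyazaki--Pink~\cite{mp}) there
are at most two solutions unless $\{a,b\}=\{3,5\}$ and $c=2$;

\item[$(\beta)$] (Le--Miyazaki~\cite{lm}) for each fixed $c$, only finitely
many pairs $(a,b)$ give two solutions; this is ineffective in general,
see~\cite{mss} for effective cases;

\item[$(\gamma)$] (Scott~\cite{sc}) if $c$ is an odd prime, then two solutions
cannot have the same $x$ and $y$ modulo $2$, unless $\{a,b\}=\{3,10\}$ and
$c=13$;

\item[$(\delta)$] (Le--Styer~\cite{ls}, Le--Scott--Styer~\cite{lss}) a
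counterexample to Conjecture~\ref{conj} has $a=2$, $b\equiv1\pmod{48}$,
$c\equiv17\pmod{48}$, $b>10^9$, $c>10^{18}$, and its two solutions have
prescribed parities.
\end{enumerate}

\noindent These results leave open whether Conjecture~\ref{conj} fails for
infinitely many triples. Our main theorem shows that it does not. No base and
no exponent is fixed in it.

\begin{theorem}\label{thA}
There is an effectively computable absolute constant $C$ with the following
property. If $a$, $b$, $c$ are distinct primes and $\max(a,b,c)>C$,
then~\emph{(\ref{eq1})} has at most one solution in positive integers.
\end{theorem}

Beal's conjecture asserts that~(\ref{eq1}) never holds with
$\min(x,y,z)\ge3$. At the end of~\cite{lss} it is observed that it would imply
Conjecture~\ref{conj} if one configuration, containing an exponent $1$, could
be excluded. We exclude this configuration completely.

\begin{theorem}\label{thB}
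If $(a,b,c)$ is a counterexample to Conjecture~\ref{conj},
then~\emph{(\ref{eq1})} has a solution with $\min(x,y,z)\ge3$. Hence Beal's
conjecture implies Conjecture~\ref{conj}, with no exceptions.
\end{theorem}

Here is the plan. By $(\delta)$ we have to study two equations
$4^s+p^k=q$ and $4^u+p^y=q^z$. Since $p$ is prime, one $p$-adic square root of
$q$ serves for both. This observation, in the language of ideals of
$\QQ(\sqrt q\,)$, is already used in~\cite[Section~3]{lss}, and it parallels
Scott's proof of $(\gamma)$. We use it differently: it doubles the supply of
integers from which a small multiple of a high power of $p$ can be built. The
construction follows Thue's method, with Siegel's lemma and a Wronskian
(compare~\cite{bo}, and~\cite{amz} for a version with varying exponents). It
succeeds only if $p^k$ is not too small compared with $q$, and linear forms in
two logarithms show that this is so. The outcome is an absolute bound for $z$.
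Theorem~\ref{thB} comes from comparing the Pad\'e approximants of
Beukers~\cite{be} with a $2$-adic congruence.

Section~\ref{s2} collects the algebraic facts and Section~\ref{s3} the
estimates. The two theorems are proved in Section~\ref{s4}, and
Section~\ref{s5} gives consequences for some composite bases.

We do not prove Conjecture~\ref{conj} in full: the constant $C$ has not been
computed, and the finitely many triples below it have not been checked. The
general conjecture of Scott and Styer also remains open.

\section{Arithmetic restrictions}\label{s2}

We shall work with the system
\begin{equation}\label{sys}
4^s+p^k=q,\qquad 4^u+p^y=q^z
\end{equation}
in positive integers, subject to
\begin{equation}\label{hyp}
p>10^9\ \text{is prime},\quad k\ \text{is even},\quad
y,\ z\ \text{are odd},\quad z\ge3.
\end{equation}
The reason is the following part of~\cite[Theorems~1.1 and~1.3]{lss}.

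\begin{lemma}\label{red}
Every counterexample to Conjecture~\ref{conj} has the form $(2,p,q)$ with
$p\equiv q\equiv1\pmod{16}$, and it has exactly two solutions, $(2s,k,1)$ and
$(2u,y,z)$, which satisfy~\emph{(\ref{sys})} and~\emph{(\ref{hyp})}.
\end{lemma}

Until the end of Section~\ref{s3} we assume~(\ref{sys}) and~(\ref{hyp}). We do
not assume that $q$ is prime. Note that $q$ is odd, $p\nmid q$ and
$p<\sqrt q$. Put
\[
T=2^s,\qquad P=p^k,\qquad w=P/T^2,\qquad\text{so that}\quad q=T^2(1+w).
\]
The next fact is essentially contained in~\cite[Section~5]{lss}.

\begin{lemma}\label{two}
The number $4^{\min(s,u)}$ divides $p-1$. In particular, $4^u<p$ if $u<s$, and
$P>q/2$ if $u\ge s$.
\end{lemma}

\begin{proof}
Modulo $4^{\min(s,u)}$ we have $p^{kz}\equiv q^z\equiv p^y$. The exponent
$kz-y$ is odd and the group of invertible residues is a $2$-group, so
$p\equiv1$. If $u\ge s$, this gives $4^s<p<P$.
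\end{proof}

We measure the size of $P$ by the number
\[
\gamma=\begin{cases}\log P/\log q&\text{if } u<s,\\ 1&\text{if } u\ge s.
\end{cases}
\]
In both cases
\begin{equation}\label{gam}
0<\gamma\le1,\qquad q^\gamma/2\le P\le q^\gamma.
\end{equation}

Recall that $4^n\binom{\nu}{n}$ is an integer whenever $2\nu$ is an integer.
For such $\nu$ the binomial series $(1+W)^\nu$ belongs to $\ZZ_p[[W]]$ and
converges on $p\ZZ_p$. Let $\sigma\in\ZZ_p$ be the value of $(1+W)^{1/2}$ at
$W=w$.

\begin{lemma}\label{root}
For one choice of sign in $D=\pm2^u$, the $p$-adic unit $\phi=D/(T\sigma)^z$
satisfies
\[
\phi\equiv1\pmod{p^y},\qquad \phi^2=4^u/q^z.
\]
\end{lemma}

\begin{proof}
We have $(T\sigma)^2=q$. Thus the two numbers $(T\sigma)^z\pm2^u$ have product
$p^y$. Their difference is a unit, so one of them is divisible by $p^y$.
\end{proof}

For the case $y=1$ we need the classical Pad\'e approximants to a binomial
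series.

\begin{lemma}\label{pade}
Let $m$, $r\ge0$ be integers, $n=m+r$, $K=\binom{m+n}{m}$, and
\begin{align*}
A(v)&=\sum_{j=0}^m\binom{m-1/2}{j}\binom{m+n-j}{n}v^j,\\
B(v)&=\sum_{j=0}^n\binom{n+1/2}{j}\binom{m+n-j}{m}v^j.
\end{align*}
For real $v$ with $0<v<1$ one has
\[
0<A(v)\le K(1+v)^m,\qquad
\bigl|(1+v)^{r+1/2}A(v)-B(v)\bigr|\le\frac{v^{m+n+1}}{2K}.
\]
\end{lemma}

\begin{proof}
The first estimate follows from $0<\binom{m-1/2}{j}\le\binom mj$ for
$0\le j\le m$. For the second we use Pad\'e's identity (see~\cite{be}),
according to which $(1+v)^{r+1/2}A(v)-B(v)$ equals
\[
(-1)^m\binom{n+1/2}{m+n+1}v^{m+n+1}\,
{}_2F_1\bigl(m+1,m+\tfrac12;m+n+2;-v\bigr).
\]
By Euler's integral, the last factor lies between $0$ and $1$. The binomial
coefficient has absolute value at most
$\frac12(n+1)!\,m!/(m+n+1)!\le1/(2K)$.
\end{proof}

\section{Bounds for the exponents}\label{s3}

All constants implied by $\ll$ and $O(\cdot)$ are absolute and effectively
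computable. We use the following case of a result of
Laurent~\cite[Corollary~2]{la}.

\begin{lemma}\label{lau}
Let $\alpha_1$, $\alpha_2>1$ be multiplicatively independent integers, let
$b_1$, $b_2$ be positive integers, and put $A_i=\max(1,\log\alpha_i)$ and
$b'=b_1/A_2+b_2/A_1$. Then
\[
\log|b_2\log\alpha_2-b_1\log\alpha_1|\ge
-25.2\,A_1A_2\max(10,\log b'+0.38)^2.
\]
\end{lemma}

\subsection{A first application of linear forms}

Write
\[
\ell(m)=25.2\max(10,\log m+1.31)^2.
\]
If $n>10^9$ is odd and $m$, $j$ are positive integers, then
\begin{equation}\label{base2}
|m\log n-j\log2|\ge n^{-\ell(m)}.
\end{equation}
Indeed, we may suppose that the left-hand side is less than $1$. Then
$b'=j/\log n+m<2.52\,m$, and Lemma~\ref{lau} applies.

\begin{lemma}\label{big}
One has $p^y>\frac12\,q^{z-\ell(z)}$.
\end{lemma}

\begin{proof}
This is clear if $p^y\ge q^z/2$. Otherwise
\[
0<z\log q-2u\log2=-\log(1-p^y/q^z)<2p^y/q^z,
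\]
and we use~(\ref{base2}).
\end{proof}

\subsection{A second application of linear forms}

The next lemma shows that $\gamma$ cannot be very small.

\begin{lemma}\label{small}
If $u<s$, then $z\ll\log p$ and $1/\gamma\ll(\log z)^2$.
\end{lemma}

\begin{proof}
Since $4^u<p$, the form $\Lambda=z\log q-y\log p$ satisfies
\[
0<\Lambda=-\log(1-4^u/q^z)<2p/q^z<q^{1-z}.
\]
Apply Lemma~\ref{lau} to it. Here $b'=y/\log q+z/\log p<2z/\log p$, so
\[
\frac{z-1}{\log p}\le25.2\max\Bigl(10,\log\frac{2z}{\log p}+0.38\Bigr)^2.
\]
Hence $z\ll\log p$.

For the second claim we may suppose $\gamma\le1/2$. Then $P\le\sqrt q$ and
$w<2/\sqrt q$, whence
\[
|y\log p-2sz\log2|=|z\log(1+w)-\Lambda|<2z/\sqrt q.
\]
Put $\mu=\log q/\log p$. By~(\ref{base2}) and the first claim,
\[
\mu\le2\ell(y)+\frac{2\log(2z)}{\log p}\ll\ell(y).
\]
As $y<\mu z$, we obtain $\mu\ll(\log\mu z)^2$, and therefore
$\mu\ll(\log z)^2$. Finally, $1/\gamma=\mu/k$.
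\end{proof}

\subsection{An auxiliary function}

The main step of the paper is the following inequality.

\begin{proposition}\label{key}
If $\gamma z\ge100$ and $p^y\ge q^{0.99z}$, then $\gamma^2\log q\ll1$.
\end{proposition}

\begin{proof}
Put $M=\lfloor z/\gamma\rfloor$ and $L=\lfloor18M/z\rfloor$. Then
\begin{equation}\label{par}
100\le z\le M,\qquad z-1<\gamma M\le z,\qquad L\le18/\gamma,\qquad L+1<z/4.
\end{equation}
Observe that the conclusion holds as soon as we find
\begin{equation}\label{exit}
z\log q\ll M,
\end{equation}
since this gives $\gamma\log q\ll1$. By the length of a polynomial we mean the
sum of the absolute values of its coefficients.

\smallskip
\emph{Step 1: a supply of small monomials.}
Let $\mathcal S$ be the set of triples $(i,j,l)$ of nonnegative integers with
\[
i+2j+zl=18M,\qquad j<8M,\qquad i<2(8-t)z,\quad
\text{where } t=\lfloor j/M\rfloor.
\]
The two inequalities imply $i+2j<18M$. So for given $j$, the integer $i$ is
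restricted only to one residue class modulo $z$ and takes $2(8-t)$ values.
Hence $\mathcal S$ has $2M(8+7+\dots+1)=72M$ elements. In each of them
$l\le L$, and $i$ is determined by $j$ and $l$. We claim that
\begin{equation}\label{mon}
|T^iP^jD^l|\le q^{9z+5}\qquad\text{for }(i,j,l)\in\mathcal S.
\end{equation}
If $u\ge s$, then $M=z$, and this follows from $T<q^{1/2}$, $P<q$ and
$|D|<q^{z/2}$. If $u<s$, then
\[
T^iP^j\le q^{(8-t)z+\gamma(t+1)M}\le q^{9z},
\]
while $|D|<p^{1/2}\le q^{\gamma/4}$ gives $|D|^l\le q^{9/2}$.

\smallskip
\emph{Step 2: Siegel's lemma.}
Take unknown integers $f_{jl}$, one for each element of $\mathcal S$, and let
$f_{jl}=0$ for all other pairs. Define
\[
G_l(W)=(1+W)^{lz/2}\sum_jf_{jl}W^j,\qquad
\Psi_h(W)=\sum_{l=0}^L\binom lhG_l(W).
\]
We require that
\begin{equation}\label{van}
\Psi_h(W)\equiv0\pmod{W^{(10-h)M}}\qquad\text{for } h=0,1,\dots,9.
\end{equation}
These are $55M$ linear equations in $72M$ unknowns. Their nonzero coefficients
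have the form $\binom lh\binom{lz/2}{n}$ with $l\le M$, $lz/2\le9M$ and
$n<10M$. After multiplication by $4^{10M}$ they become integers of size
$e^{O(M)}$. By Siegel's lemma there is a nonzero solution with
$|f_{jl}|\le e^{O(M)}$. We fix it and put, with $\phi$ from Lemma~\ref{root},
\begin{equation}\label{G}
G(W)=\sum_{l=0}^L\phi^lG_l(W)=\sum_{h=0}^L(\phi-1)^h\Psi_h(W)\in\ZZ_p[[W]].
\end{equation}

\smallskip
\emph{Step 3: $G$ has a zero of high order at $w$.}
For $0\le m\le z/2$ consider the operator
\[
\delta_m=\frac{\bigl(4W(1+W)\bigr)^m}{m!}\,\frac{d^m}{dW^m}.
\]
By Leibniz's rule, for $(i,j,l)\in\mathcal S$,
\begin{equation}\label{leib}
\delta_m\bigl(W^j(1+W)^{lz/2}\bigr)=W^j(1+W)^{lz/2}\,Q_{jlm}(W),
\end{equation}
where
\[
Q_{jlm}(W)=4^m\sum_{n=0}^m\binom j{m-n}\binom{lz/2}{n}W^n(1+W)^{m-n}.
\]
This polynomial has integer coefficients, degree at most $m$ and length
$e^{O(M)}$. Since $\phi\sigma^z=D/T^z$, we find
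\[
N_m:=T^{18M+2m}(\delta_mG)(w)
=\sum_{\mathcal S}f_{jl}\,T^iP^jD^l\cdot T^{2m}Q_{jlm}(P/T^2).
\]
Thus $N_m$ is a rational integer, and~(\ref{mon}) gives
\[
|N_m|\le e^{O(M)}q^{9z+5+m}\le e^{O(M)}q^{9.55z}.
\]

On the other hand, $\delta_m$ maps each ideal $W^n\ZZ_p[[W]]$ into itself.
By~(\ref{van}) and Lemma~\ref{root}, the number
$(\phi-1)^h(\delta_m\Psi_h)(w)$ is divisible by $p^{yh}P^{(10-h)M}$ if
$h\le9$, and by $p^{10y}$ if $h\ge10$. In view of~(\ref{G}), $N_m$ is a
multiple of $\min(p^y,P^M)^{10}$. From~(\ref{gam}) and~(\ref{par}) we get
$P^M\ge2^{-M}q^{z-1}\ge2^{-M}q^{0.99z}$. So if $N_m\ne0$, then
\[
2^{-10M}q^{9.9z}\le|N_m|\le e^{O(M)}q^{9.55z},
\]
and~(\ref{exit}) holds. We may therefore assume that $N_m=0$ for all
$m\le z/2$. This means that $G$ vanishes at $w$ to order greater than $z/2$.

\smallskip
\emph{Step 4: $G$ is not identically zero.}
Let $j_0$ be the least $j$ for which some $f_{jl}$ is nonzero, and put
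$g(Y)=\sum_lf_{j_0l}Y^l$. The coefficient of $W^{j_0}$ in $G$ is $g(\phi)$.
Write $g(Y)g(-Y)=g_1(Y^2)$, with $0\ne g_1\in\ZZ[Y]$. If $g(\phi)=0$, then the
reduced fraction $4^u/q^z$ is a root of $g_1$. So $q^z$ divides the leading
coefficient of $g_1$, which has size $e^{O(M)}$, and~(\ref{exit}) holds again.
Thus we may assume that $G\ne0$.

\smallskip
\emph{Step 5: the Wronskian.}
Choose a basis $G_{l_1},\dots,G_{l_n}$ of the $\QQ$-vector space spanned by
$G_0,\dots,G_L$. Then $n\le L+1$, so $n<z/4$ and $n\le19/\gamma$. The Wronskian
of this basis is nonzero. By~(\ref{leib}),
\[
\det\bigl(\delta_mG_{l_\nu}\bigr)_{0\le m<n,\ 1\le\nu\le n}
=(1+W)^{(l_1+\dots+l_n)z/2}\,\Omega(W),
\]
where $\Omega$ is a nonzero polynomial with integer coefficients, of length at
most $n!\,e^{O(nM)}=e^{O(nM)}$.

The series $G$ is a nontrivial $\QQ_p$-linear combination of the $G_{l_\nu}$.
Hence, at the cost of a nonzero constant factor, one column of the determinant
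can be replaced by $(\delta_mG)_{0\le m<n}$. By Step~3, all entries of this
column vanish at $w$ to order greater than $z/2-n>z/4$. So $w=P/T^2$ is a root
of $\Omega$ of multiplicity $\rho>z/4$. By Gauss's lemma, $(T^2W-P)^\rho$
divides $\Omega$ in $\ZZ[W]$. Looking at the highest and the lowest nonzero
coefficients of $\Omega$, we get
\[
(q/2)^\rho\le\max(T^2,P)^\rho\le e^{O(nM)}.
\]
Therefore $z\log q\ll nM\ll z/\gamma^2$, as required.
\end{proof}

\begin{cor}\label{zb}
One has $\min(z,q)\ll1$.
\end{cor}

\begin{proof}
Let $z$ exceed a sufficiently large absolute constant. Then Lemma~\ref{big}
gives $p^y\ge q^{0.99z}$. Also $\gamma z\ge100$, by Lemma~\ref{small} if $u<s$
and trivially otherwise. Hence $\gamma^2\log q\ll1$. If $u\ge s$, this says
that $q\ll1$. If $u<s$, then Lemma~\ref{small} yields
\[
z\ll\log q\ll\gamma^{-2}\ll(\log z)^4,
\]
so that $z\ll1$.
\end{proof}

\subsection{Estimates on $4^s$ when $y=1$}\label{sy}

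In this subsection we suppose that $y=1$, and we write
\[
E=4^s,\qquad X=p^{k/2},\qquad z=2r+1.
\]
Since $4^u=q^z-p>q^2$, we have $u>s$. By Lemma~\ref{two}, $E$ divides $p-1$.
Thus
\[
q=X^2+E,\qquad E<p\le X,\qquad E^3\mid4^u.
\]
Lemma~\ref{big} and $2p<q$ give $z<\ell(z)+1$. Now $\ell(z)=2520$ for
$z\le5900$, and $\ell(z)<z-1$ for larger $z$. As $z$ is odd,
\begin{equation}\label{z1}
z\le2519.
\end{equation}
We first bound $E$ from below.

\begin{lemma}\label{low}
There is an integer $d\ge0$ with $59.6\,d<3r-2$ such that
\[
E^{3r-1-2d}\ge4^{r-1-d}X^{2r-1-2d}.
\]
\end{lemma}

\begin{proof}
Put $K_m=\binom{2m+r}{m}$. Let $m$ be the largest integer with $0\le m\le r-1$
and $2K_m\le X^{2(r-m)}$; the value $m=0$ satisfies these conditions. Put
$d=r-1-m$. If $d\ge1$, the maximality of $m$ gives
\[
X^{2d}<2K_{m+1}\le2^{2m+r+2}\le2^{3r-2}.
\]
Since $X>10^9>2^{29.8}$, we have $59.6\,d<3r-2$. This is also true for $d=0$.

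Apply Lemma~\ref{pade} with $v=E/X^2$ and consider
\[
I=2^uX^{2m}A(v)-X^{2n+1}B(v).
\]
This is an integer, because $4\mid E$. Moreover,
\[
I\equiv2^u\binom{2m}{m}(E/4)^m\not\equiv0\pmod p,
\]
because $2m<z<p$ by~(\ref{z1}). So $|I|\ge1$. As
$q^{z/2}=X^{2r+1}(1+v)^{r+1/2}$, we can write
\[
I=X^{2n+1}\bigl((1+v)^{r+1/2}A(v)-B(v)\bigr)-X^{2m}A(v)\,(q^{z/2}-2^u).
\]
Here $0<q^{z/2}-2^u<p/q^{z/2}<q^{-r}$. Hence the second term has absolute
value at most $K_mq^{m-r}\le1/2$. The first term must then have absolute value
at least $1/2$, and Lemma~\ref{pade} gives
\[
E^{2m+r+1}\ge K_mX^{2m+1}.
\]
It remains to note that $K_m\ge\binom{3m+1}{m}\ge4^m$, where the last
inequality follows by induction on $m$.
\end{proof}

The upper bound is elementary.

\begin{lemma}\label{up}
If $k=2$, then
\[
E<\frac{z(z+1)}2+\frac{6z^2p}{E^2}.
\]
\end{lemma}

\begin{proof}
Write $p=1+Ef$, so that $q=1+E(2f+1)+E^2f^2$. The congruence
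$q^z\equiv p\pmod{E^3}$ becomes
\[
(2z-1)f+z+E\Bigl(zf^2+\binom z2(2f+1)^2\Bigr)\equiv0\pmod{E^2}.
\]
Hence $(2z-1)f+z=Eg$ with an integer $g$ such that $0<g<3zp/E^2$, and
\[
g+zf^2+\binom z2(2f+1)^2\equiv0\pmod E.
\]
Multiply this by $(2z-1)^2$, and use the congruences $(2z-1)f\equiv-z$ and
$(2z-1)(2f+1)\equiv-1$ modulo $E$. We find that $E$ divides
\[
(2z-1)^2g+z^3+\binom z2=(2z-1)\Bigl((2z-1)g+\frac{z(z+1)}2\Bigr).
\]
Since $2z-1$ is odd, $E\le(2z-1)g+z(z+1)/2$.
\end{proof}

\section{Main results}\label{s4}

The two estimates for $E$ turn out to be incompatible.

\begin{theorem}\label{yone}
The system~\emph{(\ref{sys})} has no solution with $y=1$ that
satisfies~\emph{(\ref{hyp})}.
\end{theorem}

\begin{proof}
Suppose that there is one, and keep the notation of Subsection~\ref{sy}. In
Lemma~\ref{low} we have $d<r/19$, so $2d+1\le r$ and
\[
X\le E^\theta,\qquad\text{where}\quad\theta=1+\frac r{2r-1-2d}\le2.
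\]
In particular $X<p^2$. Hence $k=2$ and $X=p$, and Lemma~\ref{up} applies.

If $r\le7$, then $z\le15$ and $p\le E^2$, so Lemma~\ref{up} gives
$E<120+1350$. This contradicts $E^2\ge p>10^9$.

Let $r\ge8$. Then $\theta<1+1/(2-\frac18-\frac2{19})<1.6$. If $E\ge4^{11}$,
then Lemma~\ref{up} and~(\ref{z1}) give
\[
E<2519\cdot1260+6\cdot2519^2\cdot4^{-4.4}<3.3\cdot10^6<4^{11},
\]
which is absurd. So $E\le2^{20}$. Since $X>2^{29.8}$, Lemma~\ref{low} now
yields
\[
20(3r-1-2d)>2(r-1-d)+29.8\,(2r-1-2d),
\]
that is, $1.6\,r<21.6\,d+11.8$. Together with $3r>59.6\,d+2$, this forces
$d\le1$. For $d=0$ we get $r<8$, and for $d=1$ we get $20<r<21$. Both are
impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
Consider the solution $(2u,y,z)$ given by Lemma~\ref{red}. We have $z\ge3$,
and $y\ge3$ by Theorem~\ref{yone}. Since $p\equiv q\equiv1\pmod{16}$, the
second equation in~(\ref{sys}) shows that $2u\ge4$.
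\end{proof}

Once $z$ is bounded, we can appeal to known results on the greatest prime
factor of $X^m-Y^n$ for coprime $X$, $Y>1$ and fixed $n\ge2$. It tends to
infinity with $m$, effectively and uniformly in $X$ and $Y$
(Shorey~\cite{sh}). For fixed $m\ge3$ it tends to infinity effectively with
$\max(X,Y)$ (Kotov~\cite{ko}). See also~\cite[Chapter~12]{st}. We need only
the following consequence.

\begin{lemma}\label{kot}
Let $n\ge2$. If $X$, $Y>1$ are odd, $m\ge3$ and $|X^m-Y^n|$ is a power of $2$,
then $\max(X,Y,m)$ is bounded by an effectively computable function of $n$.
\end{lemma}

\begin{theorem}\label{fin}
Every solution of the system~\emph{(\ref{sys})} that
satisfies~\emph{(\ref{hyp})} has $q\ll1$.
\end{theorem}

\begin{proof}
By Corollary~\ref{zb} we may assume that $z\ll1$. By Theorem~\ref{yone} we
have $y\ge3$. For each of the finitely many values of $z$, apply
Lemma~\ref{kot} to $q^z-p^y=4^u$, with $(X,m)=(p,y)$ and $(Y,n)=(q,z)$.
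\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
By symmetry we may suppose $a<b$. If~(\ref{eq1}) has two solutions, then either
$(a,b,c)$ is listed in~(\ref{six}), or Lemma~\ref{red} applies. In the second
case $\max(a,b,c)=q$, which is bounded by Theorem~\ref{fin}.
\end{proof}

\section{Further results}\label{s5}

Theorem~\ref{thA} extends at once to prime powers.

\begin{cor}
There are only finitely many triples $(a,b,c)$ of pairwise coprime prime powers
for which~\emph{(\ref{eq1})} has more than one solution, and they can be
determined effectively.
\end{cor}

\begin{proof}
Two solutions for $(a,b,c)$ give two solutions for the triple of underlying
primes. These primes are bounded by Theorem~\ref{thA}. Gel'fond's
theorem~\cite{ge} then bounds $c^z$, and hence $a$, $b$ and $c$.
\end{proof}

Since Theorem~\ref{fin} does not require $q$ to be prime, it also applies to
some triples in which $c$ is a sum of two squares with arbitrarily many prime
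factors.

\begin{cor}
Let $p>10^9$ be a prime with $p\equiv1\pmod3$, and let $c=4^s+p^{2m}$ with
$s$, $m\ge1$. If $c$ exceeds an effectively computable absolute constant, then
$2^x+p^y=c^z$ has no solution in positive integers with $z>1$.
\end{cor}

\begin{proof}
We have $c\equiv2\pmod3$, so in any solution $x$ is even and $z$ is odd. Let
$z\ge3$. If $y$ is odd, then $c$ is bounded by Theorem~\ref{fin}. If $y$ is
even, apply Lemma~\ref{kot} with $n=2$ to $c^z-(p^{y/2})^2=2^x$.
\end{proof}

We end with two comments on the limits of the method.

\medskip

\noindent
\textbf{Remark 1.} The primality of $p$ enters Proposition~\ref{key} through
Lemma~\ref{root}. For a composite base the sign of $D$ may vary from one prime
factor to another. Then only even powers of $D$ can be used, and Step~2 has
$36M$ unknowns for $55M$ equations. The argument therefore does not reach
general composite $b$.

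\medskip

\noindent
\textbf{Remark 2.} The Wronskian in Step~5 may have order about $18/\gamma$,
while Step~3 controls only about $z/2$ derivatives. This is why the hypothesis
$\gamma z\ge100$ is needed, and why small values of $z$ are left to
Lemma~\ref{kot}. A full proof of Conjecture~\ref{conj} along these lines would
require a practical way of solving~(\ref{sys}) for bounded $z$ and $y\ge3$.

\end{document}
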